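\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\md}{mod}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
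\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[Tempered distinction for $\Sp_{2n}(E)$ and $\Sp_n(D)$]
{Tempered distinction for $\Sp_{2n}(E)\subset\Sp_{4n}(F)$ and
$\Sp_n(D)\subset\Un_{2n}$: an epsilon dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and let $D$ be the
quaternion division algebra over $F$. We determine, for all $n$ and $p$,
the distinguished tempered representations of the symmetric pairs
$(\Sp_{4n}(F),\Sp_{2n}(E))$ and $(\Un_{2n},\Sp_n(D))$. Put $\kappa=\one$
for the first pair and $\kappa=0$ for the second. The tempered
representation with enhanced parameter $(\phi,\eta)$ is distinguished
exactly when
\[
 \phi=\kappa\oplus\bigoplus_i B_i\otimes S_2,
 \qquad \eta(B_i\otimes S_2)=-1,
\]
for distinct irreducible $B_i$ which are symplectic with root number $-1$
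over $E$ for the first pair, and conjugate-orthogonal of odd dimension for
the second.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, let $E/F$ be a quadratic
field extension, and let $D\supset E$ be the quaternion division algebra
over $F$. Restriction of scalars from $E$ to $F$, or from $D$ to $E$,
produces two series of symmetric pairs:
\[
\begin{array}{lll}
 \text{Case S:}& G_n=\Sp_{4n}(F),& H_n=\Sp_{2n}(E),\\[2pt]
 \text{Case U:}& G_n=\Un_{2n}(E/F),& H_n=\Sp_n(D).
\end{array}
\]
Here $\Sp_n(D)$ is the isometry group of a hermitian form on $D^n$, and the
unitary group containing it is quasi-split exactly when $n$ is even. We
call a smooth representation $\pi$ of $G_n$ \emph{distinguished} when
$\Hom_{H_n}(\pi,\CC)\neq0$. Local components of automorphic representations
with a nonzero period over $H_n$ have this property.

If $E$ is replaced by $F\times F$ in Case S, or $D$ by a matrix algebra in
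Case U, the periods of cusp forms vanish and no supercuspidal
representation is distinguished \cite{AGR,DP}. For the latter pair, Mitra
and Offen \cite{MO} excluded a large family of tempered representations as
well, using the geometric lemma and the classification of discrete series.

The pairs above do have distinguished supercuspidal representations, and
the problem is to identify them. In Case S it was taken up by Zhang. He
proved multiplicity one \cite{Z1}, treated the unipotent representations of
the finite analogue \cite{Z2}, and studied tame supercuspidal
representations by the method of Hakim and Murnaghan; see \cite{Z3} and
Prasad's appendix to it. Dijols and Prasad \cite{DP} constructed
supercuspidal representations of $\SO(4,2)$ distinguished by $\SO(4,1)$,
which up to centre and isogeny is Case U with $n=2$. The conjectures of
Sakellaridis and Venkatesh \cite{SV} predict the shape of the Arthur
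parameters occurring in $L^2(H_n\backslash G_n)$, but not which members of
the packets occur. As far as we know, no classification for general $n$
was available for either pair, even among supercuspidal representations.
For the pair $(\GL_n(D),\Sp_n(D))$, discrete series are treated in
\cite{MSSS} and tempered representations in \cite{Ve}.

We give the classification for all tempered representations. Fix the
following notation, in which $\chi_{E/F}$ is the quadratic character of
$E/F$.
\[
\begin{array}{l|c|c}
 &\text{Case S}&\text{Case U}\\ \hline
 K\subset K'&F\subset E&E\subset D\\
 \kappa,\ \chi&\one,\ \chi_{E/F}&0,\ \one\\
 \text{$G$-type}&\text{orthogonal}&\text{conjugate-symplectic}\\
 \text{$X$-type}&\text{symplectic}&\text{conjugate-orthogonal}\\
 e(A)&\eps(A)\eps(A\chi)\chi(-1)^{\dim A/2}&(-1)^{\dim A}
\end{array}
\]
The two types refer to bounded representations of
$WD_K=W_K\times\SL_2(\CC)$, and the sign $e(A)$ is defined for $A$ of
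$X$-type. Let $S_b$ be the irreducible representation of $\SL_2(\CC)$ of
dimension $b$. An irreducible tempered representation of $G_n$ is written
$\pi(\phi,\eta)$, where $\phi$ is a parameter of $G$-type and $\eta$ is a
character of its component group.

\begin{theorem}\label{thm:main}
The tempered representation $\pi(\phi,\eta)$ of $G_n$ is distinguished if
and only if
\[
 \phi=\kappa\oplus(B_1\otimes S_2)\oplus\cdots\oplus(B_r\otimes S_2),
\]
where $B_1,\dots,B_r$ are pairwise inequivalent irreducible representations
of $WD_K$ of $X$-type, and
\[
 e(B_i)=-1,\qquad \eta(B_i\otimes S_2)=-1\qquad(1\le i\le r).
\]
\end{theorem}

For $B_i=\rho\otimes S_a$ we have
$B_i\otimes S_2=\rho\otimes(S_{a-1}\oplus S_{a+1})$. So the Jordan blocks
of $\phi$, apart from $\kappa$, come in neighbouring pairs with opposite
signs. For supercuspidal representations the condition on $\eta$ is
automatic.

\begin{corollary}\label{cor:cusp}
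A supercuspidal representation with parameter $\phi$ is distinguished if
and only if every irreducible constituent $\rho$ of $\phi|_{W_K}$ is of
$X$-type with $e(\rho)=-1$, or, in Case S, is $\one$ or $\chi_{E/F}$.
\end{corollary}

The proof has three parts. First, a line of $\phi$ with $e=+1$ gives a
representation of a larger group, induced from $\pi$, which has a period
coming from a closed orbit. A second presentation of its constituents shows
that they have none. Next, $H_n$ is transitive on the nonzero vectors of a given
length. This relates the spaces of index $n$ and $n-1$ through
$\Mp_{4n-2}$ or $\Un_{2n-1}$, and two applications of the local
Gan--Gross--Prasad theorem produce the distinguished supercuspidal
representations. In Case S this relation is a non-split version of the link
between $\Sp_{2n}\times\Sp_{2n}$-periods and Fourier--Jacobi descent found
by Ginzburg, Rallis and Soudry \cite{GRS}. Finally, the other tempered
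representations are reached by changing the rank through maximal parabolic
subgroups. Rank reduction at a Jordan block of maximal length is the
technique used for $\GL_n(D)$ in \cite{Ve}.

We take as given the local Langlands correspondence \cite{Ar,Mok,KMSW,CZ}
and the local Gan--Gross--Prasad theorems. They rest on the endoscopic
classification, whose dependence on the twisted weighted fundamental lemma
is discussed in \cite{AGIKMS}.

Section~\ref{sec:prelim} collects facts on tempered representations and
works out the geometric lemma. Section~\ref{sec:odd} describes the lines
with $e=-1$, and Section~\ref{sec:support} shows that no others occur.
Section~\ref{sec:exist} constructs the periods, and
Section~\ref{sec:converse} proves the converse.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The symmetric pairs}

Write $K'=K\oplus jK$ with $j^2=d\in F^\times$, where $ja=\bar aj$ for
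$a\in E$ in Case U. Let $(V_n,h)$ be the symplectic space $E^{2n}$ in Case
S and the hermitian right $D$-space $D^n$ in Case U. It is determined up to
isometry by its dimension. Write $h=h_0+jh_1$ with $K$-valued forms
$h_0,h_1$. Then $H_n$ and $G_n$ are the isometry groups of $h$ and $h_0$,
and $h_1$ is $K$-bilinear and alternating. Put
$\cS_n=C_c^\infty(H_n\backslash G_n)$. An irreducible unitary distinguished
representation is a quotient of $\cS_n$, since its contragredient is its
complex conjugate.

\subsection{Cuspidal lines and segments}

Let $\nu=|\det|_K$. A star denotes the contragredient in Case S and the
conjugate contragredient in Case U. The letter $\rho$ stands for a bounded
irreducible representation of $W_K$, or for the corresponding supercuspidal
representation. Put $\rho_b=\rho\otimes S_b$ and $\rho_0=0$. The $\rho_b$
form the \emph{line} of $\rho$. If $\rho\simeq\rho^*$, they are alternately
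of $G$-type and of $X$-type.

Let $\delta[x,y]_\rho$ be the irreducible subrepresentation of
$\rho\nu^x\times\rho\nu^{x-1}\times\cdots\times\rho\nu^y$. Its
\emph{centre} is $(x+y)/2$, and it is empty if $y=x+1$. We write
$\St(\rho_b)=\delta[x,-x]_\rho$ for $x=(b-1)/2$. Induction and Jacquet
modules are normalized. If $\pi$ is a representation of a classical group,
$\Jac_{\rho\nu^x}\pi$ is the sum of the irreducible $\pi'$, with
multiplicity, such that $\rho\nu^x\otimes\pi'$ occurs in a Jacquet module
of $\pi$. When $\rho$ is fixed we write $\Jac_x$ and $\delta[x,y]$.

\subsection{Tempered representations}

The facts below concern all symplectic groups and all unitary groups in an
even number of variables. We view $\eta$ as a sign attached to each class
of irreducible $G$-type summands of $\phi$, and extend it multiplicatively
to sums. Then $\eta(\phi)=1$ for a quasi-split group, and $\eta(\phi)=-1$
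otherwise.

On a fixed line, $m(b)$ is the multiplicity of $\rho_b$ in $\phi$ and
$\eta(b)=\eta(\rho_b)$. By convention $\rho_0$ always occurs, with
$\eta(0)=1$. A $G$-type summand $\rho_b$ with $b\ge2$ is \emph{blocked} if
$\rho_{b-2}$ occurs and $\eta(b-2)=-\eta(b)$.

\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item If $\phi=\phi_0\oplus\rho_b\oplus\rho_b^*$, then
$\St(\rho_b)\rtimes\pi(\phi_0,\eta_0)$ is the direct sum of the
$\pi(\phi,\eta)$ with $\eta$ extending $\eta_0$. The discrete series
correspond to multiplicity-free sums of irreducible representations of
$G$-type.
\item If $\Jac_{\rho\nu^x}\pi(\phi,\eta)\ne0$, then $b=2x+1$ is a positive
integer and $\rho_b\subset\phi$. Suppose that $b\geq2$, that $\rho_b$ is of
$G$-type, and that $m(b)=1$. Then $\Jac_x\pi(\phi,\eta)$ is zero if
$\rho_b$ is blocked. Otherwise it is the irreducible tempered
representation obtained by replacing $\rho_b$ by $\rho_{b-2}$ with the same
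sign.
\item A discrete series $\pi(\phi,\eta)$ is supercuspidal if and only if
all its summands $\rho_b$ with $b\ge2$ are blocked. If $\rho_c$ and
$\rho_b$ are consecutive on their line in the parameter of a discrete series, with
$0\le c<b$, $c\equiv b\bmod2$ and $\eta(c)=\eta(b)$, then
\[
 \pi(\phi,\eta)\hookrightarrow
 \delta[\tfrac{b-1}2,-\tfrac{c-1}2]\rtimes\pi(\phi-\rho_b-\rho_c,\eta).
\]
\item The infinitesimal parameter is compatible with parabolic induction.
A tempered parameter is determined by its infinitesimal parameter.
\item For irreducible $\tau$ and $\pi_0$, the representations
$\tau\rtimes\pi_0$ and $\tau^*\rtimes\pi_0$ have the same constituents. The
irreducible subrepresentations of one are the irreducible quotients of the
other.
\end{enumerate}

For (L1) see \cite{Ar,Mok,KMSW,CZ}, and for (L5) see \cite{MVW,MT}. For
(L2)--(L4) see \cite{MT,Mo,Xu,At2}, \cite[Appendix~C]{AGIKMS} and, for
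groups which are not quasi-split, \cite[\S3.4]{MR}. The last reference
states (L2) for discrete series, but the argument needs only $m(b)=1$.
Indeed, $\Jac_x$ carries the endoscopic character identities for $\phi$ to
those for $\phi-\rho_b+\rho_{b-2}$, and one concludes by Fourier inversion
on the component group.

\begin{lemma}[Segments in Jacquet modules]\label{lem:seg}
Let $\pi_0=\pi(\phi_0,\eta_0)$ be tempered.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\delta[p,q]_\rho\otimes\pi'$ occurs in a Jacquet module of
$\pi_0$, then $p+q\ge0$ and $\Jac_{\rho\nu^p}\pi_0\ne0$. If $p+q=0$, then
$\pi'$ is tempered with parameter $\phi_0-\rho_{2p+1}-\rho_{2p+1}^*$. We
call the segments $[p,q]_\rho$ arising in this way \emph{inner}.
\item Let $\rho\simeq\rho^*$, and let $\delta[p,q]_{\rho'}\otimes\pi'$
occur in a Jacquet module of $\delta[x,y]_\rho\rtimes\pi_0$. Then, for some
$y-1\le i\le l\le x$, the segment $[p,q]_{\rho'}$ is the disjoint union of
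$[-y,-i]_\rho$, $[x,l+1]_\rho$ and inner segments. If there is no inner
segment, $\pi'$ is a constituent of $\delta[l,i+1]_\rho\rtimes\pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Casselman's criterion and (L4). By Tadi\'c's formula
\cite{Ta,MT}, the representation in (b) is a constituent of
\[
 \bigl(\delta[-y,-i]_\rho\times\delta[x,l+1]_\rho\times\beta\bigr)
 \otimes\bigl(\delta[l,i+1]_\rho\rtimes\pi''\bigr),
\]
where $\beta\otimes\pi''$ occurs in a Jacquet module of $\pi_0$. As
$\delta[p,q]_{\rho'}$ is generic, so is $\beta$. Thus $\beta$ is a product
of unlinked segment representations. Any of them can be placed first, so
each is inner.
\end{proof}

\begin{lemma}[Two standard modules]\label{lem:std}
Let $\pi_0=\pi(\phi_0,\eta_0)$, $\rho\simeq\rho^*$ and
$0<x\in\frac12\mathbb Z$. Let $\Delta=\delta[x,1-x]$, or let
$\Delta=\rho\nu^x$ and assume that no $\rho_b$ is repeated in $\phi_0$.
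Then every constituent of $\Delta\rtimes\pi_0$ is tempered, except for the
Langlands quotient $\Lambda(\Delta,\pi_0)$, which occurs once.
\end{lemma}

\begin{proof}
A non-tempered constituent embeds in some
$\delta[p,q]_{\rho'}\rtimes\pi'$ with $p+q<0$. In Lemma~\ref{lem:seg}(b)
the piece containing $q$ has negative centre, so it is the whole segment of
$\Delta^*$. Hence $\rho'=\rho$, $q=-x$ and $p\le x-1$. For the first
$\Delta$ there is no room for another piece. For the second, a piece
containing $1-x$ would be inner and so equal to $[x-1,1-x]$. Then
$\rho_{2x-1}$ would be repeated in $\phi_0$. Therefore
$\delta[p,q]=\Delta^*$ and $\pi'=\pi_0$, and the Langlands classification
finishes the proof.
\end{proof}

\subsection{The geometric lemma}

Let $\delta=\delta[x,y]_\rho$ be a representation of $\GL_k(K)$. A
\emph{head} of $\delta$ is a nonempty $\delta[x,z+1]_\rho$ with $z\ge y-1$.
It is \emph{active} if it is a representation of $\GL_{2s}(K)$ for some $s$
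and the smooth homology
\[
 \mathrm H_*\bigl(\GL_s(K'),\nu^{-1/2}\delta[x,z+1]_\rho\bigr)
\]
is nonzero. The action of the central subgroup $F^\times$ shows that an
active head has centre $1/2$.

\begin{proposition}[Contributing orbits]\label{prop:geom}
Let $\pi_0$ be irreducible, with $\delta\rtimes\pi_0$ a representation of
$G_n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\delta\rtimes\pi_0$ is distinguished. Then for some
$z$ the representation $\delta[x,z+1]_\rho$ is empty or an active head, and
$\delta[1-y,1-z]_{\rho^*}\otimes\pi_2$ occurs in a Jacquet module of
$\pi_0$, with $\pi_2$ an irreducible distinguished representation of some
$G_m$.
\item If $\nu^{-1/2}\delta$ is $\GL_{k/2}(K')$-distinguished and $\pi_0$ is
distinguished, then $\delta\rtimes\pi_0$ is distinguished.
\item If $\delta$ has no active head and
$\pi_0\hookrightarrow\nu\delta^*\rtimes\pi_2$ with $\pi_2$ irreducible and
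distinguished, then $\delta\rtimes\pi_0$ is distinguished.
\end{enumerate}
\end{proposition}

\begin{proof}
We filter $\delta\rtimes\pi_0$ by the $H_n$-orbits of $h_0$-isotropic
$K$-subspaces $L$ of dimension $k$. Put $L_0=L\cap Lj$, and let
$L_1\supset L_0$ be the radical of $h_1|_L$. Let $2s$, $t$ and $2u$ be the
dimensions of $L_0$, $L_1/L_0$ and $L/L_1$. For a complement $L'$ of $L_0$
in $L$ we have $LK'=L_0\oplus(L'\otimes_KK')$. By Witt's theorem for $h$,
the triple $(s,t,u)$ therefore determines the orbit.

Let $R$ be the stabilizer of $L$ in $H_n$, and let $Q\subset G_n$ be the
stabilizer of the flag $L_0\subset L_1\subset L\subset L+L_1j$. The
unipotent radical of $R$ maps onto the unipotent radical of the image of
$Q$ in the Levi quotient attached to $L$; see \cite[\S\S3--4]{Of}. By
Shapiro's lemma, the $H_n$-homology of the graded piece is the homology of
\[
 \GL_s(K')\times\GL_t(K)\times\Sp_{2u}(K)\times H_m
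\]
with coefficients in the Jacquet module of $\delta\otimes\pi_0$ along $Q$,
twisted by the ratio of modulus characters $\md_Q^{1/2}\md_R^{-1}$. The
factors of the Jacquet module of $\delta$ are generic. So the pieces with
$u>0$ carry no invariant functional \cite{HR}.

Let $u=0$. Then $Y=LK'$ is isotropic of $K'$-dimension $r=s+t$. On
$\GL_{K'}(Y)$, the modulus characters of the stabilizers of $Y$ in $G_n$
and in $H_n$ are
\[
 \nu^{4n-2r+1},\ \nu^{2n-r+1}\quad\text{(Case S)},\qquad
 \nu^{2n-2r},\ \nu^{n-r+1/2}\quad\text{(Case U)}.
\]
An element $(a,g)\in\GL_s(K')\times\GL_t(K)$ acts on $L_0$, $L/L_0$ and
$Y/L$ by $a$, $g$ and $\bar g$, where $\bar g=g$ in Case S. The modulus
characters of the images of $Q$ and $R$ in $\GL_K(Y)$ take the values
$\nu(a)^{2t}\nu(g)^{-4s}$ and $\nu(a)^t\nu(g)^{-2s}$, so they cancel in the
ratio. Altogether
\[
 \md_R\md_Q^{-1/2}(a,g)=\nu(a)^{1/2}\nu(g).
\]
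Since the Jacquet module of $\delta$ is
$\delta[x,z+1]\otimes\delta[z,y]$, this proves (a). The orbit with $t=u=0$
is closed, which gives (b).

In (c), consider the quotient of $\delta\rtimes\pi_0$ given by restriction
to the closed set $u=0$. The orbit $s=0$ is open in this set, and its piece
has an invariant functional by Frobenius reciprocity. The pieces with $s>0$
have no homology, because no head is active. The functional therefore
extends to the whole quotient.
\end{proof}

We shall often use (a) in the following form. If $\delta$ is not itself an
active head, then
\begin{equation}\label{eq:star}
 \delta[x,y]_\rho\rtimes\pi_0\text{ distinguished}
 \quad\Longrightarrow\quad \Jac_{\rho^*\nu^{1-y}}\pi_0\ne0.
\end{equation}

\begin{corollary}\label{cor:partial}
The classical factor of the supercuspidal support of an irreducible
distinguished representation is a distinguished representation of some
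$G_m$.
\end{corollary}

\begin{proof}
A representation which is not supercuspidal is a quotient of
$\delta\rtimes\pi_0$ with $\delta$ supercuspidal and $\pi_0$ irreducible.
Replace it by the representation $\pi_2$ of
Proposition~\ref{prop:geom}(a), and repeat.
\end{proof}

\section{Odd lines and elementary blocks}\label{sec:odd}

Root numbers are taken at $1/2$. In Case U we use an additive character of
$E$ which is trivial on $F$. With $I$ the inertia group, recall that
\begin{equation}\label{eq:eps}
 \eps(\rho_a)=\eps(\rho)^a\det(-\mathrm{Frob}\mid\rho^I)^{a-1}.
\end{equation}

\begin{definition}
The line of $\rho$ is \emph{odd} if $\rho$ is of $X$-type with
$e(\rho)=-1$, or if we are in Case S and $\rho\in\{\one,\chi\}$.
\end{definition}

\begin{lemma}\label{lem:odd}
If $\rho_a$ is of $X$-type, then $e(\rho_a)=-1$ if and only if its line is
odd.
\end{lemma}

\begin{proof}
Case U is clear. In Case S use \eqref{eq:eps}. For symplectic $\rho$ and
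odd $a$ we get $e(\rho_a)=e(\rho)^a$. For orthogonal $\rho$ and even $a$ we
have $\eps(\rho)^2=\det\rho(-1)$, so only the Frobenius determinants for
$\rho$ and $\rho\chi$ remain. Such a determinant is $-1$ only for the
trivial character.
\end{proof}

\begin{lemma}\label{lem:root}
Let $A,B$ be of $X$-type and let $N$ be any bounded representation. Then
\[
 \eps\bigl(A\otimes(\kappa\oplus\kappa\oplus B\otimes S_2\oplus N\oplus
 N^*)\bigr)=(-1)^{\dim\Hom(A^\vee,B)}.
\]
\end{lemma}

\begin{proof}
The functional equation gives $\eps(A\otimes(N\oplus N^*))=1$, and the same
holds for $\kappa\oplus\kappa$. Apply \eqref{eq:eps} to
$A\otimes B\otimes S_2$. The first factors multiply to
$\eps((A\otimes B)|_{W_K})^2=1$. A summand $\theta\otimes S_k$ of
$A\otimes B$, with $\theta$ unramified, contributes
$\theta(\mathrm{Frob})^{2k-2}$ if $k\ge2$, and $-\theta(\mathrm{Frob})$ if
$k=1$. The contributions of $\theta$ and $\theta^{-1}$ cancel when
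$\theta^2\ne1$. What remains is a factor $-1$ for each trivial summand of
$A\otimes B$.
\end{proof}

The sign $e$ enters through the following known result.

\begin{theorem}[Distinction for general linear groups]\label{thm:GL}
Let $\rho_a$ be of $X$-type and of dimension $2s$. Then $\St(\rho_a)$ is
$\GL_s(K')$-distinguished if and only if $e(\rho_a)=1$.
\end{theorem}

In Case S this is the conjecture of Prasad and Takloo-Bighash for the split
group \cite{Xue,SX}. In Case U it follows from the criterion for
$\GL_{2s}(F)$-distinction \cite{Kab,Ma} and its independence of the inner
form \cite{BP2}. We need a homological complement.

\begin{lemma}[Acyclicity on odd lines]\label{lem:acyclic}
If $\rho_a$ is of $X$-type and its line is odd, then
$\nu^{1/2}\St(\rho_a)$ is not an active head.
\end{lemma}

\begin{proof}
In Case U the dimension of $\rho_a$ is odd. In Case S we show by induction
on $a$ that $\delta=\St(\rho_a)$ has no $\GL_s(E)$-homology. If $a=1$, then
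$\delta$ is supercuspidal. If $a=2$, then $s=1$ and $E^\times/F^\times$ is
compact. In both cases $\delta$ is projective over $\GL_s(E)/F^\times$ and
has no coinvariants, by Theorem~\ref{thm:GL}. The Hochschild--Serre
spectral sequence gives the claim.

For $a=2x+1\ge3$ there are exact sequences
\begin{gather*}
 0\to\delta\to\rho\nu^x\times\delta[x-1,-x]\to\tau\to0,\\
 0\to\tau\to\delta[x-1,-x]\times\rho\nu^x\to\delta\to0.
\end{gather*}
Filter the middle terms by the $\GL_s(E)$-orbits of $F$-subspaces of $E^s$.
The modulus characters cancel, as they did inside $\GL_K(Y)$ in
Proposition~\ref{prop:geom}. Since $\rho$ is supercuspidal, at most two
orbits have a nonzero Jacquet module. For the orbit of $E$-subspaces, a
factor $\GL(E)$ of the stabilizer acts on $\rho\nu^x$. For the other orbit,
a factor $\GL(E)$ acts on $\delta[x-2,-x]$ in the first sequence and on
$\St(\rho_{a-2})$ in the second. These representations have no homology, by
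their central characters or by induction.

Both middle terms are therefore acyclic. Hence
$\mathrm H_i(\tau)\simeq\mathrm H_{i-1}(\delta)$ and
$\mathrm H_i(\delta)\simeq\mathrm H_{i-1}(\tau)$ for all $i$, and all these
groups vanish.
\end{proof}

\begin{definition}[Sums of elementary blocks]
Let $\cT_n$ be the set of tempered representations of $G_n$ satisfying the
condition of Theorem~\ref{thm:main}, and let $\cT=\bigcup_n\cT_n$. For a
member of $\cT$ we put $B=\bigoplus B_i$.
\end{definition}

If $\mu(a)\in\{0,1\}$ is the multiplicity of $\rho_a$ in $B$, with
$\mu(0)=0$, then
\begin{equation}\label{eq:mult}
 m(b)=\mu(b-1)+\mu(b+1)+
 \begin{cases}1&\text{if }\rho_b=\kappa,\\0&\text{otherwise,}\end{cases}
 \qquad b\ge1.
\end{equation}
In particular $\phi$ determines $B$.

\section{The lines of a distinguished representation}\label{sec:support}

Throughout this section $\pi=\pi(\phi,\eta)$ is tempered and distinguished.

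\begin{lemma}[Lowering]\label{lem:lower}
Let $\rho_b\subset\phi$ be of $G$-type and not blocked, with $b\ge2$,
$m(b)=1$ and $m(b+2)\le1$. Then $m(b+2)=1$. The tempered representation
obtained by replacing $\rho_b,\rho_{b+2}$ by $\rho_{b-2},\rho_b$, with the
signs carried along, is distinguished.
\end{lemma}

\begin{proof}
Put $x=(b-1)/2$ and $\pi_1=\Jac_x\pi$. By (L2) and (L5), $\pi$ is a
quotient of $\rho\nu^{-x}\rtimes\pi_1$. By Proposition~\ref{prop:geom}(a),
$\Jac_{x+1}\pi_1$ has a distinguished constituent. Now apply (L2) to
$\pi_1$.
\end{proof}

\begin{proposition}[Only odd lines occur]\label{prop:lines}
Every irreducible summand of $\phi$ is of $G$-type and lies on an odd line.
\end{proposition}

\begin{proof}
If $\phi\supset\rho_b\oplus\rho_b^*$, then (L1), \eqref{eq:star} and (L2)
give $\rho^*_{b+2}\subset\phi$. Summands which are not of $G$-type come in
such pairs, so one of maximal length gives a contradiction. Thus all
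summands are of $G$-type. For the same reason, the longest summand $\rho_c$
on any line has multiplicity one. Suppose that its line is not odd.

\emph{Step 1: the case $c\ge2$.} Put $x=(c-1)/2$. By
Lemma~\ref{lem:lower}, $\rho_c$ is blocked, so $\Jac_x\pi=0$. Let
\[
 \Delta=\delta[x,1-x]=\nu^{1/2}\St(\rho_{c-1}).
\]
By Lemma~\ref{lem:odd}, Theorem~\ref{thm:GL} and
Proposition~\ref{prop:geom}(b), $\Delta\rtimes\pi$ is distinguished.

We claim that it is irreducible. Otherwise Lemma~\ref{lem:std} gives a
tempered constituent, whose parameter is $\phi+\rho_c+\rho_{c-2}$ by (L4).
This parameter contains $\rho_c$ twice, so $\delta[x,-x]$ appears in a
Jacquet module of $\Delta\rtimes\pi$. Partition $[x,-x]$ as in
Lemma~\ref{lem:seg}(b). No inner segment contains $x$, as $\Jac_x\pi=0$.
None contains $-x$ either, as inner segments have nonnegative centre. So
$-x$ lies in $[x-1,-i]$, which forces $i=l=x$. Then no piece contains $x$.
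This proves the claim.

By (L5), $\Delta\rtimes\pi\simeq\delta[x-1,-x]\rtimes\pi$. Now
\eqref{eq:star} gives $\Jac_{x+1}\pi\ne0$, against the maximality of $c$.

\emph{Step 2: the case $c=1$.} Let $\Delta=\delta[1,0]$. Again
$\Delta\rtimes\pi$ is distinguished, and so is one of its constituents. For
a tempered constituent the longest summand on the line would be $\rho_3$,
which Step~1 excludes. By Lemma~\ref{lem:std},
$\Lambda=\Lambda(\Delta,\pi)$ is distinguished.

Since $\Lambda\hookrightarrow\rho\times\rho\nu^{-1}\rtimes\pi$, we have
$\Lambda\hookrightarrow\rho\rtimes\pi'$ for some constituent $\pi'$ of
$\rho\nu\rtimes\pi$. This $\pi'$ is not tempered, because $\Lambda$ is not.
By (L5) and \eqref{eq:star}, $\Jac_1\pi'\ne0$. But
$\Jac_1(\rho\nu\rtimes\pi)=\pi$ has length one, and by (L2) it is already
accounted for by a tempered constituent with parameter
$\phi-\rho_1+\rho_3$. This is a contradiction.
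\end{proof}

\begin{corollary}\label{cor:cuspnec}
A supercuspidal representation of $G_n$ lies in $\cT_n$ if and only if all
its lines are odd. In particular, distinguished supercuspidal
representations lie in $\cT$. For a supercuspidal member of $\cT$, the
lengths occurring in $B$ on a line form an initial part of one of the
progressions
\begin{equation}\label{eq:prog}
\begin{array}{ll}
 1,5,9,\dots\ \text{ or }\ 3,7,11,\dots&\text{if $\rho$ is of $X$-type},\\
 2,6,10,\dots&\text{if $\rho=\chi$ in Case S},\\
 4,8,12,\dots&\text{if $\rho=\one$ in Case S}.
\end{array}
\end{equation}
\end{corollary}

\begin{proof}
Members of $\cT$ have only odd lines. Conversely, suppose that all lines
are odd. By (L3) the summands on a line are $\rho_c,\rho_{c-2},\dots$, with
no gaps and with alternating signs. In Case S their number is even on the
line of $\chi$, because $\det\phi=\one$. It is then odd on the line of
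$\one$, because $\dim\phi$ is odd. Pair the summands from the top. A
leftover summand is either $\kappa$ or $\rho_2=\rho_1\otimes S_2$, and in
the latter case $\eta(2)=-1$.
\end{proof}

\section{Existence of the periods}\label{sec:exist}

We prove that all members of $\cT$ are distinguished. In
Proposition~\ref{prop:ds} we use Theorem~\ref{thm:converse}, whose proof is
independent of this section.

\subsection{A descent identity}

Let $n\ge1$ and $0\ne v\in V_n$, and let $J$ be the stabilizer of $v$ in
$G_n$. Orthogonal complements are taken for $h_0$.

In Case S put $W=v^\perp/Fv$ and $G'=\Mp(W)$, so that
$J=\Sp(W)\ltimes\Heis(W)$. Fix a nontrivial character $\psi$ of $F$. Let
$\Omega$ be the Weil representation of the double cover of $J$ on which
$t_v(z)\colon x\mapsto x+zh_0(x,v)v$ acts by $\psi(z)$. The stabilizer of
$vj$ in $\Sp(W)$ is $J'=G_{n-1}\ltimes\Heis(V_{n-1})$. Let $\Omega'$ be the
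Weil representation of its cover on which $t_{vj}(z)$ acts by $\psi(dz)$.

In Case U choose $v$ anisotropic, such that $W=v^\perp$ has the same
discriminant as $V_n$. Put $G'=J=\Un(W)$. The stabilizer of $vj$ in $G'$ is
$J'=G_{n-1}$. Let $\Omega$ and $\Omega'$ be trivial.

For smooth representations $\Pi$, $\sigma$, $\Pi'$ of $G_n$, $G'$,
$G_{n-1}$, with $\sigma$ genuine in Case S, define the spaces of
coinvariants
\[
 \langle\Pi,\sigma\rangle=(\Pi\otimes\sigma\otimes\Omega)_J,\qquad
 \langle\sigma,\Pi'\rangle'=(\sigma\otimes\Pi'\otimes\Omega')_{J'}.
\]

\begin{proposition}\label{prop:descent}
$\langle\cS_n,\sigma\rangle\simeq\langle\sigma,\cS_{n-1}\rangle'$.
\end{proposition}

\begin{proof}
By Witt's theorem $H_nv=G_nv$, so $H_n\backslash G_n=(H_n\cap J)\backslash
J$. All these groups are unimodular. Hence the left side is
$(\sigma\otimes\Omega)_{H_n\cap J}$. In Case U we have $H_n\cap J=H_{n-1}$,
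and both sides are $\sigma_{H_{n-1}}$.

In Case S, $H_n\cap J$ is the Jacobi group over $E$. Its centre consists of
the maps $T_z\colon x\mapsto x+zh(x,v)v$ with $z\in E$. For $z\in F$ a
direct computation gives
\[
 T_z=t_v(z)\,t_{vj}(z/d),\qquad
 T_{jz}(x)=x+z\bigl(h_0(x,vj)v+h_0(x,v)vj\bigr).
\]
So $A=\{T_{jz}:z\in F\}$ is the subgroup of $\Heis(W)$ given by the line
$Fvj$. It is the kernel of $H_n\cap J\to\Sp(W)$, and the image of this map
is $J''=H_{n-1}\ltimes\Heis(V_{n-1})\subset J'$.

In the mixed model of $\Omega$ attached to the line $Fvj$, passing to
$\Omega_A$ is evaluation at $0$. Thus $\Omega_A$ is the Heisenberg
representation for $(vj)^\perp/Fvj\simeq V_{n-1}$, and the unipotent
radical of $J'\subset\Sp(W)$ acts trivially on it. It follows that the
unipotent radical of $H_n\cap J$ acts irreducibly on $\Omega_A$, with $T_z$
acting by $\psi(z)$ for $z\in F$. The image of $T_z$ in $J''$ is
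$t_{vj}(z/d)$. By the Stone--von Neumann theorem, $\Omega_A$ and $\Omega'$
therefore agree as genuine representations of the cover of $J''$, up to a
character of $H_{n-1}$. This group is perfect. So both sides are
$(\sigma\otimes\Omega')_{J''}$.
\end{proof}

\subsection{The branching laws}

A tempered representation of $G'$ is written $\sigma(M,\xi)$. Here $M$ is
of $X$-type, of dimension $4n-2$ in Case S and $2n-1$ in Case U, and $\xi$
attaches signs to its irreducible summands $M_i$ of $X$-type. In Case S we
use the parametrization of Gan and Savin \cite{GS} for the additive
character which \cite{GGP} associates with $\Omega$. We need three facts.

\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item If $\langle\pi(\phi,\eta),\sigma(M,\xi)\rangle\ne0$, then
$\xi(M_i)=\eps(M_i\otimes(\phi\oplus\kappa))$.
\item Let $M$ and $\phi'$ be tempered parameters for $G'$ and $G_{n-1}$. In
Case U assume that $\eps(M\otimes\phi')=(-1)^{n-1}$. Then there are $\xi$
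and $\eta'$ with $\langle\sigma(M,\xi),\pi(\phi',\eta')\rangle'\ne0$. They
satisfy
\[
 \xi(M_i)=e(M_i)\,\eps(M_i\chi\otimes(\phi'\oplus\kappa)),\qquad
 \eta'(A\otimes S_2)=\eps(M\chi\otimes A\otimes S_2)
\]
whenever $A$ is of $X$-type and $A\otimes S_2\subset\phi'$.
\item The criterion for supercuspidality in (L3) holds for
$\sigma(M,\xi)$, with one change: in Case S, the conventional sign
$\xi(\rho_0)$ is $-1$ for $\rho=\one$.
\end{enumerate}

Statements (G1) and (G2) come from the tempered local Gan--Gross--Prasad
theorem \cite[\S17]{GGP}, proved in \cite{At1} for Case S and in \cite{BP1}
for Case U. The factor $e(M_i)$ appears because the two pairings use
different parametrizations of $G'$. In Case S, replacing $\psi$ by
$\psi(d\,\cdot)$ changes $(M,\xi)$ into $(M\chi,\xi e)$
\cite[Theorem~12.1]{GS}. In Case U the discriminants of $V_{n-1}$ and $W$
differ, so this pair is relevant only after the form is scaled by a
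non-norm. Scaling changes $\xi$ into $\xi e$ \cite[Theorem~2.5.5]{CZ}. We
parametrize $G_{n-1}$ by the scaled form, which is harmless since the
scaled $D$-space is isometric to $V_{n-1}$.

For (G3) see \cite{Mo} and \cite[\S4]{Ch}. In Case S, the theta
correspondence transports the criterion for odd orthogonal groups on each
line with $\rho\ne\one$ \cite{GS,AG}. The line of $\one$ reduces to these by
the change of additive character above, since $e(S_2)=-1$.

\begin{lemma}[Tempered members of a component]\label{lem:block}
Let $\sigma$ be an irreducible supercuspidal representation of $G'$ with
$\langle\cS_n,\sigma\rangle\ne0$. Then
$\langle\pi'',\sigma\rangle\ne0$ for some tempered $\pi''$ with parameter
$\phi_c\oplus N\oplus N^*$, where $\phi_c$ is the parameter of a
distinguished supercuspidal representation of some $G_m$ with $m\le n$.
\end{lemma}

\begin{proof}
The functor $T=\langle\,\cdot\,,\sigma\rangle$ is exact and commutes with
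direct sums. Choose a Bernstein component of $\cS_n$ on which it is
nonzero. Let $\tau$ be a unitary supercuspidal representation of a Levi
subgroup defining this component. The component occurs in
$L^2(H_n\backslash G_n)$, so it contains an irreducible distinguished
representation \cite{Be}. By Corollary~\ref{cor:partial}, the classical
factor of $\tau$ is distinguished.

Let $\mathcal O$ be the ring of regular functions on the torus of
unramified characters of the Levi subgroup. The representation
$\Pi=\operatorname{Ind}(\tau\otimes\mathcal O)$ generates the component, so
$T(\Pi)\neq0$. As $T$ is exact, $T(\Pi)$ is a torsion-free
$\mathcal O$-module. It has countable dimension. Hence it has an
$\mathcal O$-linear map to a localization
$\mathcal O[f_1^{-1},f_2^{-1},\dots]$, with all $f_i\ne0$, whose image
contains $1$. Choose a unitary unramified character $\theta$ at which no
$f_i$ vanishes. Then $T(\operatorname{Ind}(\tau\theta))\ne0$, and we take
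for $\pi''$ a suitable summand of $\operatorname{Ind}(\tau\theta)$.
\end{proof}

\subsection{Supercuspidal representations}

\begin{proposition}\label{prop:cusp}
Let $n\ge1$, and assume that the discrete series in $\cT_{n-1}$ are
distinguished. Then every supercuspidal $\pi=\pi(\phi,\eta)$ in $\cT_n$ is
distinguished.
\end{proposition}

\begin{proof}
\emph{Step 1: auxiliary parameters.} Write $\phi=\kappa\oplus B\otimes
S_2$. Let $B^-$ be the sum of the $\rho_{a-2}$ for $\rho_a\subset B$ with
$a\ge3$. Put $f=2$ in Case S and $f=1$ in Case U. Then $\dim B=fn$, and
$\dim B^-$ is a smaller multiple of $f$.

There are infinitely many $f$-dimensional irreducible representations of
$W_K$ of $X$-type with $e=-1$. In Case U these are the characters of
$E^\times/F^\times$. In Case S, by the theorem of Tunnell and Saito
\cite{Tu,Sa}, they correspond to the irreducible representations of
$D^\times/F^\times$ of dimension greater than one with an $E^\times$-fixed
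vector. There are infinitely many of those, as $D^\times/E^\times$ is
infinite. Choose a sum $C$ of distinct such representations, off the lines
of $B$, with $\dim(B^-\oplus C)=f(n-1)$. Put
\[
 M=(B\oplus B^-\oplus C)^\vee,\qquad B'=(B^-\oplus C)\chi,\qquad
 \phi'=\kappa\oplus B'\otimes S_2.
\]
By \eqref{eq:prog}, both $M$ and $\phi'$ are multiplicity-free. All
summands of $M$ and $B'$ have $e=-1$.

\emph{Step 2: from $G_{n-1}$ to $G'$.} In Case U the number of summands of
$B'$ has the parity of $n-1$, so Lemma~\ref{lem:root} verifies the
assumption of (G2). Let $\sigma=\sigma(M,\xi)$ and $\pi'=\pi(\phi',\eta')$
be given by (G2). By Lemma~\ref{lem:root}, $\pi'$ lies in $\cT_{n-1}$ and
\[
 \xi=-1\ \text{ on the summands of }B^\vee,\qquad
 \xi=+1\ \text{ on those of }(B^-\oplus C)^\vee.
\]
Thus $M$ has no gaps and $\xi$ alternates along each line. In Case S,
\eqref{eq:prog} also gives $\xi(\chi\otimes S_2)=-1$ and
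$\xi(\one\otimes S_2)=+1$ when these summands occur. By (G3), $\sigma$ is
supercuspidal.

The discrete series $\pi'$ is distinguished by assumption, so it is a
quotient of $\cS_{n-1}$. Therefore $\langle\sigma,\cS_{n-1}\rangle'\ne0$,
and Proposition~\ref{prop:descent} gives $\langle\cS_n,\sigma\rangle\ne0$.

\emph{Step 3: from $G'$ to $G_n$.} Take $\pi''$ and
$\pi_c=\pi(\phi_c,\eta_c)$ as in Lemma~\ref{lem:block}. By
Corollary~\ref{cor:cuspnec}, $\phi_c=\kappa\oplus B_c\otimes S_2$ with
$\dim B_c=fm$. By (G1) and Lemma~\ref{lem:root}, $\xi(M_i)=-1$ implies
$M_i^\vee\subset B_c$. Hence $B\subset B_c$. It follows that $m=n$ and
$\phi_c=\phi$.

By (L3), $\eta$ and $\eta_c$ agree on each line with $\rho$ of $X$-type.
This finishes Case U. In Case S the equality $\eta(\phi)=\eta_c(\phi)$
shows that they agree on the line of $\one$ as well. They may be opposite
on the whole line of $\chi$. In that event choose $t\in F^\times$ with
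$\chi(t)=-1$, and an $E$-linear similitude of $h$ with multiplier $t$. It
normalizes $G_n$ and $H_n$, and conjugation by it multiplies $\eta(N)$ by
$\det N(t)$ \cite{Kal}. So it carries $\pi_c$ to $\pi$.
\end{proof}

\subsection{Discrete series and tempered representations}

\begin{proposition}\label{prop:ds}
Every discrete series $\pi=\pi(\phi,\eta)$ in $\cT_n$ is distinguished.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By
Proposition~\ref{prop:cusp} we may assume that some $\rho_b\subset\phi$
with $b\ge2$ is not blocked. Then $\rho_{b-1}\not\subset B$, so
$\rho_{b+1}\subset B$ and $\eta(b+2)=-\eta(b)$. Put $x=(b-1)/2$.

\emph{Step 1: a distinguished induced representation.} We define $\Delta$
and a discrete series $\pi_0$ such that
\begin{equation}\label{eq:embed}
 \pi_0\hookrightarrow\nu\Delta\rtimes\pi_2
\end{equation}
for a discrete series $\pi_2\in\cT$ of smaller rank.

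(i) Suppose that $b=2$ or $\rho_{b-2}\not\subset\phi$. Put
$\Delta=\rho\nu^x$, $\pi_0=\Jac_x\pi$ and $\pi_2=\Jac_{x+1}\pi_0$. By (L2),
$\pi_2$ is a member of $\cT$ attached to $B-\rho_{b+1}+\rho_{b-1}$.

(ii) Otherwise $b\ge3$ and $\eta(b-2)=\eta(b)$. Put
$\Delta=\delta[x,1-x]$ and $\pi_0=\pi(\phi-\rho_b-\rho_{b-2},\eta)$. By
\eqref{eq:mult}, either $\rho_{b-3}$ is a summand of $B$ or
$\rho_{b-2}=\kappa$. In the first case $\eta(b-4)=\eta(b+2)$, and (L3)
gives \eqref{eq:embed} with $\pi_2$ attached to
$B-\rho_{b+1}-\rho_{b-3}$. In the second case $b=3$, and
$\pi_2=\Jac_1\Jac_2\pi_0$ is attached to $B-\rho_4$. Then
$\pi_0\hookrightarrow\rho\nu^2\times\rho\nu\rtimes\pi_2$, and
\eqref{eq:embed} follows because $\Jac_1\pi_0=0$.

In both (i) and (ii), a head of $\Delta$ or $\Delta^*$ with centre $1/2$ is
$\nu^{1/2}\St(\rho_a)$ with $a\equiv b+1\bmod2$. By
Lemma~\ref{lem:acyclic}, neither has an active head. The induction
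hypothesis and Proposition~\ref{prop:geom}(c) show that
$\Delta^*\rtimes\pi_0$ is distinguished. So $\Delta\rtimes\pi_0$ has a
distinguished constituent $\pi'$.

\emph{Step 2: $\pi'$ is tempered.} Suppose that $\Lambda(\Delta,\pi_0)$ is
distinguished. Then \eqref{eq:star} gives $\Jac_{1-x}\pi_0\ne0$ in (i), and
$\Jac_x\pi_0\ne0$ in (ii). For a discrete series the exponent must be
positive, so $1-x=x=1/2$ in (i). In either case $\rho_b$ occurs in the
parameter of $\pi_0$, which is false. By Lemma~\ref{lem:std} and (L4),
$\pi'=\pi(\phi,\eta')$ for some $\eta'$.

\emph{Step 3: $\pi'=\pi$.} For the same reason, every constituent of the
kernel of $\Delta\rtimes\pi_0\to\Lambda(\Delta,\pi_0)$ is a discrete
series. The kernel is thus square-integrable by Casselman's criterion, and
hence semisimple. So $\pi'\hookrightarrow\Delta\rtimes\pi_0$, and
\[
 0\ne\Jac_x\pi'\le\Jac_x(\Delta\rtimes\pi_0)=
 \begin{cases}\pi_0&\text{in (i)},\\
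 \St(\rho_{b-2})\rtimes\pi_0&\text{in (ii)}.\end{cases}
\]
In (i) this gives $\eta'=\eta$ by (L2). In (ii) it shows that
$\eta'(b-2)=\eta'(b)$, and that $\eta'=\eta$ on all other summands. By
Theorem~\ref{thm:converse}, $\pi'$ lies in $\cT$. Therefore
$\eta'(b)=-\eta'(b+2)=\eta(b)$.
\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
Every $\pi=\pi(\phi,\eta)$ in $\cT$ is distinguished.
\end{theorem}

\begin{proof}
We treat all ranks together, by induction on the number of repeated
summands of $\phi$. Proposition~\ref{prop:ds} is the first step. Otherwise
choose a line and the largest $b$ with $m(b)=2$. By \eqref{eq:mult}, the
lengths greater than $b$ in $B$ on this line are
$b+1=a_1<a_2<\dots<a_k$, with gaps of at least $4$.

For $0\le i\le k$ define $\pi^{(i)}$ as follows: for each $l>i$, replace
the pair $\rho_{a_l-1},\rho_{a_l+1}$ by $\rho_{a_l+1},\rho_{a_l+3}$, with
the signs carried along. Then $\pi^{(0)}$ lies in $\cT$ and has fewer
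repeated summands, so it is distinguished. In the parameter of
$\pi^{(i-1)}$, both $\rho_{a_i+1}$ and $\rho_{a_i+3}$ occur once. The
first is not blocked, because $\rho_{a_i-1}$ has the same sign if $i=1$ and
is absent if $i>1$. By Lemma~\ref{lem:lower}, distinction passes from
$\pi^{(i-1)}$ to $\pi^{(i)}$. Finally $\pi^{(k)}=\pi$.
\end{proof}

\section{The converse: reduction of the rank}\label{sec:converse}

\begin{theorem}[Converse]\label{thm:converse}
Every distinguished tempered representation $\pi=\pi(\phi,\eta)$ of $G_n$
lies in $\cT_n$.
\end{theorem}

\begin{proof}
We use induction on $n$. By Proposition~\ref{prop:lines}, all summands of
$\phi$ are of $G$-type and lie on odd lines. The supercuspidal case is
Corollary~\ref{cor:cuspnec}.

\emph{Step 1: Lemma~\ref{lem:lower} applies to some $\rho_b$.} The lowered
representation lies in $\cT$ by induction. Let it be attached to $B'$. Its
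parameter contains $\rho_b$ but not $\rho_{b+2}$. By \eqref{eq:mult}, $B'$
contains $\rho_{b-1}$, and contains neither $\rho_{b+1}$ nor $\rho_{b+3}$.
Hence $\phi=\kappa\oplus B\otimes S_2$ with $B=B'-\rho_{b-1}+\rho_{b+1}$.
The signs were carried along, so $\pi\in\cT_n$.

By (L3), this settles all discrete series. We may now assume that some
summand is repeated and that Step~1 does not apply.

\emph{Step 2: the longest repeated summand.} Choose a line and the largest
$b$ with $m(b)\ge2$, and put $x=(b-1)/2$. Then $\pi$ is a quotient of
$\St(\rho_b)\rtimes\pi_0$, where $\pi_0=\pi(\phi-2\rho_b,\eta)$. By
Lemma~\ref{lem:acyclic}, $\St(\rho_b)$ has no active head. By
Proposition~\ref{prop:geom}(a), a Jacquet module of $\pi_0$ contains
\begin{equation}\label{eq:jac}
 \delta[x+1,1-x]\otimes\pi_2,\qquad \pi_2\text{ distinguished}.
\end{equation}
In particular $\Jac_{x+1}\pi_0\ne0$, so $m(b+2)=1$. As Step~1 does not
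apply to $\rho_{b+2}$, we have
\begin{equation}\label{eq:sign1}
 \eta(b+2)=-\eta(b).
\end{equation}
But $\rho_{b+2}$ is not blocked in the parameter of $\pi_0$. Hence
$m(b)=2$.

\emph{Step 3: the case $b=1$.} Here $\pi_2=\Jac_1\pi_0$ is tempered, with
parameter $\phi-\rho_2\otimes S_2$. It lies in $\cT$ by induction. Let it
be attached to $B'$. Since $\rho_3$ is absent from its parameter, $B'$
contains neither $\rho_2$ nor $\rho_4$. By \eqref{eq:sign1}, $\pi$ lies in
$\cT_n$, with $B=B'\oplus\rho_2$.

\emph{Step 4: the case $b\ge2$.} By \eqref{eq:jac} and (L2),
$\pi_1=\Jac_x\Jac_{x+1}\pi_0$ is nonzero. It is the tempered representation
obtained from $\pi_0$ by replacing $\rho_{b+2}$ by $\rho_{b-2}$. Moreover
$\St(\rho_{b-2})\otimes\pi_2$ occurs in a Jacquet module of $\pi_1$. By
Lemma~\ref{lem:seg}(a), $\pi_2$ is tempered with parameter
\[
 \phi_2=\phi-\rho_{b-2}-2\rho_b-\rho_{b+2}
       =\phi-(\rho_{b-1}\oplus\rho_{b+1})\otimes S_2.
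\]
Thus $\rho_{b-2}$ occurs in $\phi$. Since $\pi_1\ne0$, (L2) gives
\begin{equation}\label{eq:sign2}
 \eta(b-2)=\eta(b+2).
\end{equation}
By induction $\pi_2$ lies in $\cT$. Let it be attached to $B'$. As
$\rho_b\not\subset\phi_2$, neither $\rho_{b-1}$ nor $\rho_{b+1}$ occurs in
$B'$.

It remains to see that $\pi_2=\pi(\phi_2,\eta)$. For $b=2$ this is clear,
because $\pi_2=\pi_1$. For $b\ge3$, (L1) gives
$\pi_1\subset\St(\rho_{b-2})\rtimes\pi(\phi_2,\eta)$. Apply
Lemma~\ref{lem:seg}(b) to the constituent $\St(\rho_{b-2})\otimes\pi_2$.
The piece containing $1-x$ is the whole segment $[x-1,1-x]$. It is not
inner, because \eqref{eq:mult} shows that $\rho_{b-2}$ occurs at most once
in $\phi_2$. Hence $\pi_2=\pi(\phi_2,\eta)$.

By \eqref{eq:sign1} and \eqref{eq:sign2}, $\pi$ lies in $\cT_n$, with
$B=B'\oplus\rho_{b-1}\oplus\rho_{b+1}$.
\end{proof}

Theorems~\ref{thm:exist} and~\ref{thm:converse} together prove
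Theorem~\ref{thm:main}. Corollary~\ref{cor:cusp} then follows from
Corollary~\ref{cor:cuspnec}.

\begin{corollary}[Distinguished members of a packet]
Let $\phi=\kappa\oplus B\otimes S_2$ be as in Theorem~\ref{thm:main}. Its
$L$-packet on $G_n$ has exactly $2^t$ distinguished members, where $t$ is
the number of summands $\rho_a$ of $B$ with $a\ge2$ and $m(a-1)=1$.
\end{corollary}

\begin{proof}
Divide the summands of $B$ into maximal chains $\rho_a,\rho_{a+2},\dots$.
Along a chain, the conditions of Theorem~\ref{thm:main} determine all signs
from $\eta(a-1)$. They also give $\eta(\phi)=(-1)^r\eta(\kappa)$. In Case U
this equals $(-1)^n$, as required. In Case S the requirement $\eta(\phi)=1$
fixes $\eta(\kappa)$. So $\eta(a-1)$ is free unless $\rho_{a-1}$ is $0$ or
$\kappa$, and by \eqref{eq:mult} there are $t$ free signs.
\end{proof}

\begin{remark}[Low rank]
For $(\Sp_4(F),\SL_2(E))$ there are three possibilities. An irreducible
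two-dimensional symplectic representation $B$ of $W_F$ with $e(B)=-1$ gives
one supercuspidal representation. The choice $B=\chi\otimes S_2$ gives two.
The choice $B=S_2$ gives one tempered representation which is not
square-integrable.

For $(\Un_6,\Sp_3(D))$, a sum of three distinct conjugate-orthogonal
characters gives one supercuspidal representation, and so does an
irreducible conjugate-orthogonal representation of $W_E$ of dimension
three. The remaining choice is $B=\theta\otimes S_3$ with $\theta$ a
conjugate-orthogonal character. It gives two discrete series with parameter
$\theta\otimes(S_2\oplus S_4)$, exactly one of which is supercuspidal.
\end{remark}

\end{document}
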